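\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\fs}{\mathbin{\#_h}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Finiteness for fixed-point free circle actions]{Finiteness and its failure for fixed-point free circle actions on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S15, Secondary 57K40, 57R20}

\begin{abstract}
A theorem of W. Chen bounds the number of $4$-manifolds that carry a fixed-point free $\s^1$-action and have a given fundamental group with infinite center. We show that the hypothesis on the center cannot be dropped: finiteness fails, even up to topological $h$-cobordism, for $\Z_4\times F_2$ and for a group with trivial center. Among groups which are not virtually cyclic and whose center has at least four elements, an infinite center is exactly the condition under which finiteness holds for all subgroups of finite index. In the positive direction, we prove finiteness for every group when the action is free, and for all fixed-point free actions when the group is torsion-free and does not have $F_2$ as a free factor. Our examples include infinitely many closed smooth orientable $4$-manifolds which are simple homotopy equivalent and pairwise non-homeomorphic. This answers a question of Kasprowski, Powell and Ray.
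\end{abstract}

\maketitle

\section{Introduction}

Fintushel \cite{F} described circle actions on oriented $4$-manifolds, up to equivariant diffeomorphism, by their weighted orbit spaces. It is much harder to decide when two orbit spaces give the same manifold. In the presence of fixed points one has Pao's replacement trick \cite{Pao}, which settles the simply connected case; the general case is Problem 1 of Edmonds' survey \cite{E}.

For actions without fixed points the main result is due to Chen. Let $\M(G)$ be the set of diffeomorphism classes of closed orientable $4$-manifolds with fundamental group $G$ which admit a smooth fixed-point free $\s^1$-action. Theorem 1.2 of \cite{C} states that $\M(G)$ is finite if the center $z(G)$ is infinite. The class $h$ of a principal orbit is central, and the action is called \emph{injective} if $h$ has infinite order. Chen's proof goes through injective actions, and we use his theorem only in the following form.
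\begin{itemize}
\item[(C)] \emph{For every $G$, only finitely many manifolds in $\M(G)$ admit an injective action.}
\end{itemize}

This paper treats the actions for which $h$ has finite order. One would like to know whether $\M(G)$ is finite for every $G$. Our first theorem shows that it is not. Write $F_r$ for the free group of rank $r$, and $r(Q)$ for the largest $r$ such that $F_r$ is a free factor of $Q$. For a closed orientable $3$-manifold $Y$, the number $r(Y)=r(\pi_1Y)$ counts the prime summands $\s^1\times\s^2$.

\begin{theorem}\label{infinite}
Let $X$ be a principal $\s^1$-bundle over a closed orientable $3$-manifold $Y$, and suppose that the fiber has finite order $n$ in $G=\pi_1(X)$.
\begin{itemize}
\item[(1)] If $n\geq 7$ and $b_1(Y)\geq 2$, then $\M(G)$ contains infinitely many manifolds which are simple homotopy equivalent to $X$, no two of which are topologically $h$-cobordant.
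\item[(2)] If $n\geq 4$ and $r(Y)\geq 2$, or if $n\geq 6$ and $b_1(Y)\geq 2$, then $\M(G)$ contains infinitely many manifolds, no two of which are topologically $h$-cobordant.
\end{itemize}
\end{theorem}

In particular $\M(\Z_4\times F_2)$ contains infinitely many homeomorphism types. Proposition \ref{centerless} gives a group with trivial center for which the same is true. Finiteness nevertheless extends to new classes of actions and of groups.

\begin{theorem}\label{finite}
\begin{itemize}
\item[(1)] For every group $G$, only finitely many manifolds in $\M(G)$ admit a free $\s^1$-action.
\item[(2)] $\M(G)$ is finite if $z(G)$ has order at most $2$, the group $G/z(G)$ is torsion-free, and $r(G/z(G))\leq 1$.
\item[(3)] $\M(G)$ is finite if $G$ is torsion-free and $F_2$ is not a free factor of $G$.
\end{itemize}
\end{theorem}

The next theorem is a converse to Chen's. It shows that his hypothesis is the right one for finiteness that persists in finite covers.

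\begin{theorem}\label{converse}
Suppose that $\M(G)\neq\emptyset$, that $G$ is not virtually cyclic, and that $z(G)$ has at least four elements. Then $\M(G')$ is finite for every subgroup $G'\subset G$ of finite index if and only if $z(G)$ is infinite.
\end{theorem}

\noindent{\bf Remarks.}
(1) Suppose that $\M(G)\neq\emptyset$, that $z(G)$ has finite order $n$, and that $G/z(G)$ is torsion-free. By Lemma \ref{center}, $G$ is one of the groups in Theorem \ref{infinite}, and $r=r(G/z(G))\geq1$. Thus $\M(G)$ is finite if $r=1$ and $n\leq 2$. It is infinite if $r\geq2$ and $n\geq4$, or if $b_1(G)\geq 2$ and $n\geq 6$. We do not decide the other cases, so we do not have a complete list of the groups with finite $\M(G)$.

(2) There is a reason for quoting only (C). For $G=\Z\times\Z_p$, the treatment of non-injective actions in \cite{C} rests on Lemma 5.2 of that paper, which appears to overlook the following orbifolds. Give two circles $\s^1\times\{pt\}$ in $\s^1\times\s^2$ coprime multiplicities greater than $1$, and tie a local knot in one of them. The orbifold fundamental group is $\Z$. The complement of the singular set has non-abelian fundamental group, so the orbifold is not the product of a circle with a spindle. Proposition \ref{small} covers the $4$-manifolds over these orbifolds when $p\leq2$. We do not use \cite[Lemma 5.2]{C}.

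\vspace{2mm}

The manifolds in Theorem \ref{infinite} are distinguished by the Atiyah--Singer invariants of their hypersurfaces. Such codimension one invariants are known: see Ruberman \cite{R}, and Weinberger's higher $\rho$-invariants \cite{We}, whose definition also rests on a vanishing of middle-dimensional homology. Kwasik and Schultz \cite{KS} used higher $\rho$-invariants to distinguish topological manifolds homotopy equivalent to the product of a circle and a lens space. Two observations make the invariants useful here. First, the circle action supplies the required vanishing, at every character which is nontrivial on $h$. Second, when $b_1\geq 2$, the invariants of all hypersurfaces together form a lattice that records the divisibility of an Euler class, while the homotopy type sees that class only modulo $n$. The proof of Theorem \ref{finite} combines slides of $2$-spheres in the orbit space with a version of Pao's trick.

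Theorem \ref{infinite} has a consequence that does not mention group actions. Kasprowski, Powell and Ray \cite[Section 1]{KPR} ask for an infinite collection of closed smooth orientable $4$-manifolds which are homotopy equivalent but not homeomorphic. They record arbitrarily large finite collections of products $\s^1\times L$ with $L$ a lens space, and the infinite topological collections of \cite{KS}. (Their question on stably diffeomorphic manifolds which are not homotopy equivalent was recently answered by Hofmann and Nicholson \cite{HN}.) Below, $\fs$ denotes the sum along principal orbits.

\begin{corollary}\label{KPR}
Let $L=\s^3/\Z_7$ be the quotient by the subgroup $\Z_7$ of the circle acting on $\s^3$ with weights $(3,5)$. The closed smooth orientable $4$-manifolds
$$
X_k=(\s^1\times L(7k,1))\fs(\s^1\times L),\qquad k\geq 1,
$$
are all simple homotopy equivalent. They represent infinitely many topological $h$-cobordism classes, and hence infinitely many homeomorphism types.
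\end{corollary}

The two simplest cases that we leave open are these.

\begin{question}
(1) Is $\M(F_2)$ finite? (2) Do the orbifolds of Remark (2) give only finitely many smooth $4$-manifolds with fundamental group $\Z\times\Z_p$ when $p\geq3$?
\end{question}

The first is related to a question of Melvin on connected sum decompositions of $\s^1$-manifolds with free fundamental group; see \cite[Section 2]{E}.

Section 2 contains the constructions and some lemmas on fundamental groups. Section 3 introduces the invariant. Theorem \ref{infinite} and Corollary \ref{KPR} are proved in Section 4. Section 5 contains the finiteness arguments, and Section 6 the proofs of Theorems \ref{finite} and \ref{converse}.

Unless we say otherwise, manifolds are smooth, closed, connected and oriented, an \emph{action} is a smooth effective fixed-point free $\s^1$-action, and cohomology has integer coefficients. Statements in \cite{C} are numbered as in the arXiv version.

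\section{Recollections and preliminary lemmas}

The orbit space of an action on a $4$-manifold $X$ is an orientable $3$-orbifold $Y$ whose singular set is a link in the underlying manifold $|Y|$. We have $\pi_1^{orb}(Y)=\pi_1(X)/\langle h\rangle$. The orbifold is \emph{good} if it contains no teardrop and no spindle, that is, no sphere with one cone point or with two of different orders. Such a sphere meets some singular circle exactly once, so it does not separate $|Y|$.

A good $3$-orbifold is finitely covered by a manifold \cite{BLP,MM}, so its local groups inject into $\pi_1^{orb}$. Any $Y$ can be made good, without changing $\pi_1^{orb}$, by lowering multiplicities \cite[Lemma 5.1]{C}. Fundamental groups of $3$-manifolds are residually finite and virtually torsion-free, and each belongs to only finitely many closed oriented $3$-manifolds \cite{AFW}. In particular $\pi_1^{orb}(Y)$ is always virtually torsion-free.

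For a $3$-manifold $Y$, let $P(Y,e)$ be the principal $\s^1$-bundle with Euler class $e\in H^2(Y)$. The order of its fiber $h$ is the positive generator of $\langle e,\pi_2Y\rangle\subset\Z$, and is infinite if this subgroup is zero. If $\langle e,\pi_2Y\rangle\subset n\Z$, put
$$
G(Y,e,n)=\pi_1P(Y,e)/\langle h^n\rangle .
$$
This is the central extension of $\pi_1Y$ by $\Z_n$ whose class pulls back to $e\bmod n$ in $H^2(Y;\Z_n)$. It therefore depends only on $e\bmod n$.

Given actions on $X_1$ and $X_2$, remove an invariant tube $\s^1\times B^3$ around a principal orbit from each, and glue the boundaries equivariantly by a reflection of $\s^2$. The result $X_1\fs X_2$ carries an action whose orbit space is the connected sum of the orbit spaces. Its fundamental group is the quotient of $\pi_1X_1*\pi_1X_2$ obtained by identifying the two orbit classes. On a product $\s^1\times L$, the circle will always act on the second factor. We give $L(n,1)$ the free action. Reflection of the first factor shows that the orientation of $L$ is immaterial.

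Let $S$ be a non-separating sphere in a compact oriented $3$-manifold, and let $c$ be a loop disjoint from $S$. Cut along $S$, cap off, drag one of the two balls around $c$, and reglue. This \emph{slide} is a diffeomorphism which fixes the boundary and acts on $H_1$ by $x\mapsto x\pm(x\cdot S)[c]$.

\begin{lemma}\label{normal}
Suppose that the fiber of $P(Y,e)$ has finite order $n$. Then $Y=Y_1\#(\s^1\times\s^2)$, and $P(Y,e)$ is equivariantly diffeomorphic to
$$
P(Y_1,e_1)\fs(\s^1\times L(n,1))
$$
for some $e_1$ with $\langle e_1,\pi_2Y_1\rangle\subset n\Z$. The equivariant diffeomorphism type of this sum depends only on $Y_1$, $n$ and $e_1\bmod nH^2(Y_1)$. Its fundamental group is $G(Y_1,e_1,n)*_{\Z_n}(\Z_n\times\Z)$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_r$ be the non-separating spheres in the summands $\s^1\times\s^2$ of $Y$, with dual loops $t_1,\dots,t_r$. The spheres span the image of $\pi_2Y$ in $H_2(Y)$. So $r\geq 1$, and the numbers $a_i=\langle e,S_i\rangle$ have greatest common divisor $n$. Apply slides to the Poincar\'e dual of $e$. Sliding $S_i$ along $t_j$ replaces $a_j$ by $a_j\pm a_i$, so we can reach $(0,\dots,0,\pm n)$. This gives the decomposition. Sliding $S_r$ along loops in $Y_1$ then changes $e_1$ by any element of $nH^2(Y_1)$. The last statement is van Kampen's theorem.
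\end{proof}

\begin{lemma}\label{torsionfree}
Let $X$ carry an action with orbit space $Y$. Suppose that $h$ has finite order $n$ in $G=\pi_1X$ and that $Q=G/\langle h\rangle$ is torsion-free. Then $Q=\pi_1|Y|$ and $r(Q)\geq1$. Moreover, $G$ is the fundamental group of a principal bundle over $|Y|$, with $h$ as the class of the fiber.
\end{lemma}

\begin{proof}
The meridians of the singular circles have finite order in $Q$, so they are trivial and $Q=\pi_1|Y|$. Each meridian thus lifts to a curve in $X$ which represents a power of $h$. After changing the lift, we may assume that it is null-homotopic. Remove invariant tubes around the tori of exceptional orbits, and refill equivariantly with copies of $T^2\times D^2$ so that these lifts bound discs. We get a bundle $P(|Y|,e)$ and a surjection $\pi_1P(|Y|,e)\to G$ which is an isomorphism modulo $h$. Hence $G=G(|Y|,e,n)$.

If $Y$ has a singular circle, then $Y$ is not good, since $Q$ is torsion-free. If it has none, then $e$ is nonzero on $\pi_2Y$. In both cases $|Y|$ contains a non-separating sphere. Change $e$ by a multiple of $n$ so that it takes the value $n$ on this sphere. Then $\pi_1P(|Y|,e)=G$.
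\end{proof}

\begin{lemma}\label{center}
Suppose that $\M(G)\neq\emptyset$, that $z(G)$ has finite order $n$, and that $G/z(G)$ is torsion-free. Then either $z(G)=\langle h\rangle$ for every action on a manifold in $\M(G)$, or $G\cong\Z_n\times F_r$ with $r\geq2$. In both cases $G$ is the fundamental group of a principal bundle over a $3$-manifold whose fiber generates $z(G)$.
\end{lemma}

\begin{proof}
Suppose that $Z=z(G)/\langle h\rangle$ is nontrivial for some action on a manifold $X$. It is a finite central subgroup of $Q=G/\langle h\rangle$ containing every torsion element. Make the orbit space good by lowering multiplicities, and cut it along spherical suborbifolds into irreducible pieces \cite[Theorem 3.2]{BMP}. Then $Q$ acts on the Bass--Serre tree with finite edge stabilizers. An infinite vertex stabilizer fixes only one vertex, so it would contain $Z$. This is impossible, because an irreducible $3$-orbifold with infinite fundamental group has torsion-free center \cite[Lemma 2.3]{C}.

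All stabilizers are therefore contained in $Z$, and $Q/Z=G/z(G)$ acts freely on the subtree fixed by $Z$. So it is free, of some rank $r$. The group $G$ is infinite because $X$ has Euler characteristic zero, and $r=1$ would make $G$ abelian. Hence $r\geq2$, and the subtree has a vertex of valence at least three.

By geometrization the corresponding piece is a linear quotient $\s^3/Z$, and at least three of its points have local group $Z$. Thus $Z$ fixes a circle in $\s^3$ and is generated by a meridian. Its preimage $z(G)$ is then generated by an exceptional orbit, so $G\cong\Z_n\times F_r$. This is the group of the bundle over $\#^r(\s^1\times\s^2)$ with Euler class $(n,0,\dots,0)$. If instead $Z$ is trivial, Lemma \ref{torsionfree} gives the last statement.
\end{proof}

We also need one of the torus manifolds of Orlik and Raymond \cite{OR}. Let $T=\R^2/\Z^2$, and for a primitive $v\in\Z^2$ let $T_v\subset T$ be the circle in the direction $v$. Let $\Pi$ be a pair of pants with boundary circles $\partial_0,\partial_1,\partial_2$. For primitive $v_0,v_1$, form $E(v_0,v_1)$ from $\Pi\times T$ by dividing each torus over $\partial_i$ by $T_{v_i}$, for $i=0,1$. This is a $4$-manifold with boundary $\partial_2\times T$, and
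$$
\pi_1E(v_0,v_1)=F_2\times\Z^2/\langle v_0,v_1\rangle,
$$
where $F_2$ is free on $\partial_2$ and $t=\partial_1$. Over an arc from $\partial_0$ to $\partial_1$ lies a lens space $L(v_0,v_1)$ of order $|\det(v_0,v_1)|$. For primitive $w\neq\pm v_0,\pm v_1$ the circle $T_w$ acts without fixed points, and its isotropy group over $\partial_i$ has order $|\det(v_i,w)|$.

Let $\kappa$ be a knot in a $3$-manifold $Y$, and let $(\mu,w)$ be a basis of $\Z^2$. Write the part of $P=P(Y,e)$ over a tube around $\kappa$ as $\kappa\times D^2\times\s^1$. Identify its boundary with $\partial_2\times T$ so that $\partial D^2=\mu$ and the fiber is $w$. Replacing this part by $E(v_0,v_1)$ gives a $4$-manifold $P(\kappa;v_0,v_1)$ with an action. By van Kampen's theorem,
\begin{equation}\label{insert}
\pi_1P(\kappa;v_0,v_1)=\langle\,\pi_1P,\ t\mid h^p,\ [t,h]\,\rangle\quad\text{if }\ \langle v_0,v_1\rangle=\langle\mu,pw\rangle .
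\end{equation}

\section{Signature invariants of hypersurfaces}

Fix $n\geq 2$, and let $V$ be the space of real functions on $\Z_n\setminus\{0\}$ modulo the constant functions. Let $\beta\in V$ be the class of $j\mapsto\cot^2(\pi j/n)$. It is nonzero for $n\geq4$. In this section hypersurfaces and cobordisms may be disconnected.

Let $C$ be a compact oriented topological $4$-manifold with a homomorphism $\psi:H_1(C)\to\Z_n$. For a character $\chi$ of $\Z_n$, let $\sigma_\chi(C)$ be the signature of the twisted intersection form on $H_2(C;\C_\chi)$. The equivariant signature of the $\Z_n$-cover is
$$
\sign(j,C)=\sum_\chi\chi(j)\sigma_\chi(C).
$$
If $C$ is closed, this vanishes for $j\neq0$ \cite[Section 14B]{Wall}.

For a $3$-manifold $N$ with $\psi:H_1(N)\to\Z_n$, some multiple $k(N,\psi)$ bounds a pair $(C,\psi)$. We let $\alpha(N)\in V$ be the class of $\sign(\cdot,C)/k$. By Novikov additivity it is well defined and additive, and it changes sign with the orientation. It is the invariant of Atiyah and Singer \cite[Section 7]{AS}, taken modulo constants. The reason for dividing out the constants is that
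\begin{equation}\label{vanish}
\alpha(\partial C)=0\quad\text{if }\ \sigma_\chi(C)=0\ \text{ for all }\chi\neq1 .
\end{equation}

\begin{lemma}\label{values}
\begin{itemize}
\item[(a)] Let $N$ be a principal circle bundle of Euler number $d$ over a surface, and let $\psi$ take the fiber to $1$. Then $\alpha(N)=\pm(d/n)\beta$, with a sign fixed by conventions.
\item[(b)] Let $N=\s^3/\Z_n$, where $1\in\Z_n$ acts freely with weights $(a,b)$, and let $\psi$ be the tautological map. Then $\alpha(N)$ is the class of $\pm\cot(\pi ja/n)\cot(\pi jb/n)$.
\item[(c)] If $N=L(n^2,n-1)$ and $\psi$ is onto, then $\alpha(N)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If the cover of $N$ bounds a smooth $\Z_n$-manifold, then $\alpha(N)$ is its equivariant signature minus the fixed-point terms of the $G$-signature theorem \cite[Sections 6 and 7]{AS}. In (a) the cover is a circle bundle of Euler number $d/n$, with $\Z_n$ acting inside the circle. On the disc bundle the equivariant signature does not depend on $j$, and the zero section contributes $(d/n)\csc^2(\pi j/n)$. In (b), use the $4$-ball.

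In (c) the cover bounds the Milnor fiber of $xy=z^n$, on which $\Z_n$ acts freely by $(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,\zeta z)$ with $\zeta=e^{2\pi i/n}$; see \cite{Wahl}. Its reduced homology is concentrated in degree $2$ and is negative definite. By the Lefschetz formula each $j\neq0$ has trace $-1$ there. So the equivariant signature is constant.
\end{proof}

\begin{lemma}\label{acyclic}
If the circle acts on a space $C$ and $\psi$ takes every orbit to $1$, then $H_*(C;\C_\chi)=0$ for all $\chi\neq1$.
\end{lemma}

\begin{proof}
The action is a homotopy from the identity to itself. It shows that multiplication by $\chi(1)$ is the identity on $H_*(C;\C_\chi)$.
\end{proof}

Let $X$ be a $4$-manifold with $\psi:H_1(X)\to\Z_n$. For $\phi\in H^1(X)$, let $X_\phi$ be the corresponding $\Z$-cover, which may be disconnected. Call $(X,\psi)$ \emph{acyclic} if $H_*(X_\phi;\C_\chi)=0$ for all $\phi$ and all $\chi\neq1$. If $X$ has an action such that $h$ has finite order and $\psi(h)=1$, then the action lifts to every $X_\phi$. So $(X,\psi)$ is acyclic by Lemma \ref{acyclic}.

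\begin{proposition}\label{invariance}
Let $(X,\psi)$ be acyclic, and let $N\subset X$ be a closed co-oriented hypersurface dual to $\phi\in H^1(X)$. Then $\alpha_X(\phi)=\alpha(N)$ depends only on $\phi$. The set
$$
\Lambda(X,\psi)=\{\alpha_X(\phi):\phi\in H^1(X)\}\subset V
$$
does not depend on the orientation of $X$, and it is invariant under topological $h$-cobordisms of pairs $(X,\psi)$.
\end{proposition}

\begin{proof}
Let $W$ be a topological $h$-cobordism from $X$ to $X'$, possibly a product. Extend $\psi$ and $\phi$ over $W$, and let $N'\subset X'$ be dual to $\phi$. There is a map $W\to\s^1$ representing $\phi$ for which the preimage of a point meets the boundary in $N\sqcup N'$. By topological transversality \cite[Chapter 9]{FQ}, we may take this preimage to be a bicollared $4$-manifold $C$.

A lift of $C$ divides $W_\phi$ into two parts $W^+$ and $W^-$. Let $\chi\neq1$. Since $W_\phi\simeq X_\phi$ has no homology with coefficients in $\C_\chi$, the Mayer--Vietoris sequence gives
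$$
H_2(C;\C_\chi)\cong H_2(W^+;\C_\chi)\oplus H_2(W^-;\C_\chi).
$$
So $H_2(C;\C_\chi)$ is the sum of the kernels of the two inclusion maps. Each kernel is isotropic, because $C$ lies in the boundary of $W^\pm$. Hence $\sigma_\chi(C)=0$, and \eqref{vanish} gives $\alpha(N)=\alpha(N')$. Finally, reversing the orientation of $X$ has the same effect as replacing $\phi$ by $-\phi$.
\end{proof}

\begin{lemma}\label{pigeon}
Let $X_k$ be a sequence of $4$-manifolds with covers $\tilde X_k$ of a fixed finite degree. Suppose that there are acyclic pairs $(\tilde X_k,\psi_k)$ for which the sets $\Lambda(\tilde X_k,\psi_k)$ are pairwise distinct. Then each topological $h$-cobordism class contains only finitely many $X_k$.
\end{lemma}

\begin{proof}
A manifold $X$ has finitely many covers of the given degree, each with finitely many homomorphisms to $\Z_n$. An $h$-cobordism from $X_k$ to $X$ lifts to one from $(\tilde X_k,\psi_k)$ to one of these pairs. Now apply Proposition \ref{invariance}.
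\end{proof}

\section{Infinite families}

\begin{lemma}\label{cover}
If $\langle e,\pi_2Y\rangle\subset n\Z$, there is a finite regular cover $\tilde Y\to Y$ on which the pull-back $\tilde e$ vanishes modulo $n$. For every integer $k$ there is then a homomorphism $\psi:H_1P(\tilde Y,k\tilde e)\to\Z_n$ with $\psi(h)=1$.
\end{lemma}

\begin{proof}
The class $e\bmod n$ vanishes on $\pi_2Y$, so it comes from $H^2(\pi_1Y;\Z_n)$. Fundamental groups of compact $3$-manifolds are good in the sense of Serre, by work of Wilton--Zalesskii and Cavendish based on the theorems of Agol and Wise; see \cite[Chapter 5]{AFW}. In particular, every class in $H^2(\pi_1Y;\Z_n)$ vanishes on a normal subgroup of finite index. The Gysin sequence then provides $\psi$.
\end{proof}

When $\pi_1Y$ is free, one can take $\tilde Y=Y$.

\begin{proposition}\label{family}
Let $n\geq4$, and let $e_1\in H^2(Y_1)$ have infinite order, with $\langle e_1,\pi_2Y_1\rangle\subset n\Z$. Let $L$ be a lens space of order divisible by $n$, with an action whose principal orbit $h$ generates $\pi_1L$, and let $\psi(h)=1$. Suppose that $\alpha(L)=0$ or $\alpha(L)\notin\R\beta$. Then each topological $h$-cobordism class contains only finitely many of the manifolds
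$$
X_k=P(Y_1,ke_1)\fs(\s^1\times L),\qquad k\geq1 .
$$
\end{proposition}

\begin{proof}
Take $\tilde Y_1$ as in Lemma \ref{cover}, of degree $D$. The induced cover $\tilde X_k$ of $X_k$ is the sum of $P(\tilde Y_1,k\tilde e_1)$ with $D$ copies of $\s^1\times L$. Extend $\psi$ over these copies. The orbit $h$ has finite order and $\psi(h)=1$, so $(\tilde X_k,\psi)$ is acyclic. Also $H^1(\tilde X_k)=H^1(\tilde Y_1)\oplus\Z^D$.

Every class is therefore dual to a disjoint union of two kinds of hypersurfaces: the circle bundle over a surface in $\tilde Y_1$, and parallel copies of $\pm L$ in the summands $\s^1\times L$. Both kinds can be chosen to miss the tubes along which the sums are formed. Write $\langle\tilde e_1,H_2(\tilde Y_1)\rangle=d\Z$, where $d>0$ because $\tilde e_1$ has infinite order. By Lemma \ref{values}(a),
$$
\Lambda(\tilde X_k,\psi)=\Z\,\alpha(L)+\Z\,\frac{kd}{n}\beta .
$$
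This set meets $\R\beta$ in $\Z\,(kd/n)\beta$, which determines $k$. Lemma \ref{pigeon} finishes the proof.
\end{proof}

For coprime positive integers $a,b$ which are prime to $n$, let the circle act on $\s^3$ with weights $(a,b)$. Let $L_n(a,b)$ be the quotient by $\Z_n\subset\s^1$, with the induced action of $\s^1/\Z_n$. Its principal orbit is the tautological generator of the fundamental group.

\begin{lemma}\label{cot}
For each $n\geq7$ there are coprime positive integers $a,b$ with $ab\equiv1\pmod{2n}$ and $\alpha(L_n(a,b))\notin\R\beta$. For $n=7$ one can take $(a,b)=(3,5)$.
\end{lemma}

\begin{proof}
If $n$ is even, choose $a>0$ prime to $n$ with $a\not\equiv\pm1\pmod n$. If $n$ is odd, take $a=n+2$. Choose $b>0$ with $ab\equiv1\pmod{2n}$ and $b\equiv1\pmod a$. Suppose that there are real numbers $\lambda_0,\lambda_1$ with
\begin{equation}\label{affine}
\cot(\pi ja/n)\cot(\pi jb/n)=\lambda_0+\lambda_1\cot^2(\pi j/n)\quad\text{for all }j\neq0 .
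\end{equation}

Let $n$ be even. Setting $j=n/2$ gives $\lambda_0=0$. Multiplying over all units $j$ then gives $|\lambda_1|=1$. But for $j=1$ the left side has absolute value less than $\cot^2(\pi/n)$, a contradiction.

Let $n$ be odd. Put $j=2i$, $\theta=\pi i/n$ and $u=\tan^2\theta$. Equation \eqref{affine} reads $\cot4\theta\cot\theta=\lambda_0+\lambda_1\cot^22\theta$, that is,
$$
q(u):=1-6u+u^2-4\lambda_0u(1-u)-\lambda_1(1-u)^3=0 .
$$
The polynomial $q$ has degree at most $3$ and $q(1)=-4$, and it has $(n-1)/2$ distinct roots. So $n=7$ and $q=\lambda_1(u^3-21u^2+35u-7)$, since the roots of this cubic are the numbers $\tan^2(\pi i/7)$. Setting $u=1$ gives $\lambda_1=-1/2$, while setting $u=0$ gives $\lambda_1=-1/6$. This is again a contradiction.

Finally, $(3,5)\equiv(-4,-2)\pmod 7$ gives the same function as $(2,4)$, and $15\equiv1\pmod{14}$.
\end{proof}

\begin{lemma}\label{homotopy}
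If $ab\equiv1\pmod{2n}$ and $X'$ is any $4$-manifold with an action, then $X'\fs(\s^1\times L_n(a,b))$ is simple homotopy equivalent to $X'\fs(\s^1\times L(n,1))$.
\end{lemma}

\begin{proof}
Let $U$ be an invariant tube around a principal orbit of $L=L_n(a,b)$. Let $m$ be its meridian and $M$ its exterior. Then $M$ is Seifert fibered over a disc with coprime multiplicities $a,b$. So $H_1(M)=\Z$, with $h$ representing $ab$. Since $H_1(L)=\Z_n$, we can orient $m$ to represent $n$. Thus $H_1(\partial M)\to H_1(M)$ is onto, with kernel generated by $\ell=nh-ab\,m$.

Let $U'$ be a solid torus with boundary $\partial M$ and meridian $\ell$. As $U'\simeq\s^1$, the identity of $\partial M$ extends to a map $M\to U'$ taking interior to interior. Together with the identity of $U$, this gives a degree one map
$$
f:L\to L'=U\cup U',\qquad f^{-1}(U)=U .
$$
It is an isomorphism on $\pi_1=\Z_n$, so it is a homotopy equivalence.

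Write $ab=1+2ns$ and $h'=h-2sm$. Then $\ell=nh'-m$. Hence $L'$ is a principal bundle over $\s^2$ with fiber $h'$ and Euler number $\pm n$. The two actions frame the core of $U$ in ways that differ by $2s$ turns. Since $\pi_1SO(3)=\Z_2$, the two framings of this circle in $\s^1\times U$ are isotopic.

The map $\mathrm{id}\times f:\s^1\times L\to\s^1\times L'$ is a simple homotopy equivalence by the product formula for torsion \cite[Section 23]{Co}. It is the identity on a tube around our circle, and it takes the exterior of the tube to the exterior. Removing the tube does not change $\pi_1$. So excision and the five lemma, applied in universal covers, show that the map of exteriors is a homotopy equivalence. It is simple by the sum formula. Gluing it to the identity on the exterior of an orbit of $X'$ gives the required simple homotopy equivalence.
\end{proof}

\noindent{\bf Proof of Theorem \ref{infinite}}

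\vspace{2mm}

By Lemma \ref{normal}, write $X=P(Y_1,e_1)\fs(\s^1\times L(n,1))$, where $e_1$ may be changed by any multiple of $n$. In every case $b_1(Y_1)\geq1$, so we can assume that $e_1$ has infinite order. It suffices to construct sequences which meet each $h$-cobordism class finitely often.

{\bf Part (1).} Take $L=L_n(a,b)$ from Lemma \ref{cot}, and take the manifolds $X_k$ of Proposition \ref{family} with $k\equiv1\pmod n$. By Lemma \ref{homotopy}, $X_k$ is simple homotopy equivalent to $P(Y_1,ke_1)\fs(\s^1\times L(n,1))$. This manifold is diffeomorphic to $X$ by Lemma \ref{normal}. Proposition \ref{family} now proves (1).

{\bf Part (2), for $n\geq4$ and $r(Y)\geq2$.} Here $Y_1$ contains a non-separating sphere, so we can arrange that $\langle e_1,\pi_2Y_1\rangle=n\Z$. Take $L=L(n^2,n-1)$, with an action for which the core of a Heegaard solid torus is a principal orbit. By Lemma \ref{values}(c), Proposition \ref{family} applies.

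Let $k\equiv1\pmod n$. The orbit has order $kn$ in $P(Y_1,ke_1)$ and order $n^2$ in $L$, and $\gcd(kn,n^2)=n$. Therefore
$$
\pi_1X_k=G(Y_1,ke_1,n)*_{\Z_n}(\Z_n\times\Z)\cong G .
$$

{\bf Part (2), for $b_1(Y)\geq 2$.} By (1), only $n=6$ remains. Take $\tilde Y_1$ as in Lemma \ref{cover}. Choose a loop $\kappa$ in $Y_1$ which has infinite order in homology and lifts to closed loops in $\tilde Y_1$. Let $\kappa_k$ be a knot homotopic to $\kappa^k$. With $P=P(Y_1,e_1)$, $\mu=(1,0)$ and $w=(0,1)$, put
$$
X_k=P(\kappa_k;v_0,v_1),\qquad v_0=(5,12),\quad v_1=(7,18).
$$
Then $\langle v_0,v_1\rangle=\langle\mu,6w\rangle$, so $\pi_1X_k\cong G$ by \eqref{insert}. The cover $\tilde X_k$ arises from $\tilde P=P(\tilde Y_1,\tilde e_1)$ by inserting a copy of $E(v_0,v_1)$ along each lift of $\kappa_k$. The homomorphism $\psi$ extends over these copies, and $(\tilde X_k,\psi)$ is acyclic.

Let $\Sigma\subset\tilde Y_1$ be a surface transverse to the lifts. In each pair of pants, join the points of $\partial_2$ that come from $\Sigma$ to $\partial_0$ by disjoint arcs. This produces a hypersurface $N_\Sigma\subset\tilde X_k$. It is obtained from $\tilde P|_\Sigma$ by replacing, at each intersection point, a solid torus with meridian $\mu$ by one with meridian $v_0$. Every class in $H^1(\tilde X_k)$ is dual to some $N_\Sigma$ together with disjoint copies of $\pm L(v_0,v_1)$.

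Suppose that $N'$ arises from $N$ by one such replacement. Glue $N\times I$ to $L(\mu,v_0)\times I$ along the solid torus with meridian $\mu$. The result is a cobordism between $N$, $N'$ and $L(\mu,v_0)$, and it carries a circle action with $\psi(h)=1$. By Lemma \ref{acyclic} and \eqref{vanish},
$$
\alpha(N')=\alpha(N)\pm\alpha(L(\mu,v_0)),
$$
where the sign is that of the intersection point, up to an overall convention.

By Lemma \ref{values}, both $\alpha(\tilde P|_\Sigma)$ and $\alpha(L(v_0,v_1))$ lie in $\R\beta$; the latter because the only units modulo $6$ are $\pm1$. So the image of $\Lambda(\tilde X_k,\psi)$ in $V/\R\beta$ is generated by $kc\,\alpha(L(\mu,v_0))$. Here $c>0$ generates the group of intersection numbers of surfaces with the full preimage of $\kappa$.

Now $L(\mu,v_0)=\pm L(12,5)$. Its invariant for $\Z_6$ is obtained by averaging its invariant for $\Z_{12}$, which is $\pm\cot(\pi i/12)\cot(5\pi i/12)$, over $i\equiv j\pmod 6$. At $j=1,2,3$ this gives $\pm(1,-\frac53,1)$, whereas $\beta$ gives $(3,\frac13,0)$. Hence $\alpha(L(\mu,v_0))\notin\R\beta$, and Lemma \ref{pigeon} applies. \qed

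\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{KPR}}

\vspace{2mm}

Take $Y_1=\s^1\times\s^2$ and let $e_1$ be $7$ times a generator. By Lemmas \ref{homotopy} and \ref{normal}, each $X_k$ is simple homotopy equivalent to $P(Y_1,0)\fs(\s^1\times L(7,1))$. Lemma \ref{cot} and Proposition \ref{family} give the rest. \qed

\begin{proposition}\label{centerless}
There is a group $G$ with trivial center such that $\M(G)$ contains infinitely many topological $h$-cobordism classes.
\end{proposition}

\begin{proof}
For $k\equiv1\pmod5$, consider the manifolds
$$
X_k=(\s^1\times L(5k,1))\fs(\s^1\times L(25,4))
$$
from the proof of Theorem \ref{infinite}(2). They have fundamental group $\Z_5\times F_2$, and $\Lambda(X_k,\psi)=\Z k\beta$. Form the sum along cores of Heegaard solid tori. Then the torus actions on the lens spaces fit together to a $T$-action on $X_k$. Let $w\in\Z^2$ give the original action, and let $v$ give the rotation about these cores. For all but finitely many $c\equiv1\pmod5$, the circle $T_{5w+cv}$ acts without fixed points. It has an exceptional orbit $F$ which is homotopic to $h$, with isotropy group $\Z_5$ acting on the slice by rotations.

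Let $\Sigma$ be the $5$-fold cyclic branched cover of the figure-eight knot. It is a hyperbolic rational homology sphere, and $K=\pi_1^{orb}(\Sigma/\Z_5)$ has trivial center. Let the circle act on the second factor of $X'=(\Sigma\times\s^1)/\Z_5$. Choose the generator of the deck group so that an exceptional orbit of $X'$ has the same slice representation as $F$. The equivariant sum $X_k'$ of $X_k$ and $X'$ along these orbits carries an action. Its fundamental group
$$
G=K*_{\Z_5}(\Z_5\times F_2)
$$
is independent of $k$ and has trivial center.

Extend $\psi$ over $X'$ using the cover $\Sigma\times\s^1\to X'$. The deck group acts trivially on $H_*(\Sigma\times\s^1;\C)$, so $H_*(X';\C_\chi)=0$ for $\chi\neq1$. The same holds for the tube around $F$ and for its boundary. Every class in $H^1(X_k')$ vanishes on the part coming from $X'$, because $K$ has finite abelianization. By the Mayer--Vietoris sequence, $(X_k',\psi)$ is acyclic. The hypersurfaces used for $X_k$ can be chosen to miss $F$, so $\Lambda(X_k',\psi)=\Z k\beta$. Lemma \ref{pigeon} finishes the proof.
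\end{proof}

\section{Finiteness for non-injective actions}

\begin{proposition}\label{free}
For every $G$ there are, up to equivariant diffeomorphism, only finitely many free non-injective actions on $4$-manifolds with fundamental group $G$.
\end{proposition}

\begin{proof}
Let $P(Y,e)$ be such a manifold, with $h$ of order $n$. By Lemma \ref{normal}, $\Z$ is a free factor of $\pi_1Y=G/\langle h\rangle$, so the center of $\pi_1Y$ is torsion-free. Hence $\langle h\rangle$ is the torsion subgroup of $z(G)$. So $G$ determines $n$ and $\pi_1Y$, which leaves finitely many choices for $Y_1$ in Lemma \ref{normal}. For each of them, $H^2(Y_1)/nH^2(Y_1)$ is finite.
\end{proof}

To deal with teardrops and spindles we change the action without changing the manifold. The first move in the next proof is Pao's replacement trick \cite{Pao}, applied along a torus of orbits.

\begin{lemma}\label{extend}
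Let $p=|\det(v_0,v_1)|\in\{1,2\}$. If $A\in SL_2(\Z)$ is congruent to the identity modulo $2$, then the diffeomorphism $\mathrm{id}\times A$ of $\partial_2\times T$ extends over $E=E(v_0,v_1)$.
\end{lemma}

\begin{proof}
Choose coordinates with $v_0=(1,0)$ and $v_1=(1,p)$. The matrices that extend form a group, which contains $-I$. The congruence subgroup of level $2$ is generated by $-I$ and the maps $(x,y)\mapsto(x+2y,y)$ and $(x,y)\mapsto(x,y+2x)$. So it suffices to extend
$$
A_1(x,y)=(x+2y,y)\quad\text{and}\quad A_2(x,y)=(x,y+px).
$$

Let $\delta\subset\Pi$ be an arc from $\partial_0$ to itself which separates $\partial_1$ from $\partial_2$. As $A_1$ fixes $v_0$, it acts on the part of $E$ over the side containing $\partial_2$. Over $\delta$ lies $\s^2\times\s^1$, on which $A_1$ rotates $\s^2$ twice as the circle is traversed. This map is isotopic to the identity, so $A_1$ extends over the other side.

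The circle $T_{(0,1)}$ acts freely on $E$. Let $U$ be the quotient, and trivialize the bundle over $\partial U$ by the section $y=0$. The image of $L(v_0,v_1)$ is a non-separating sphere $S\subset U$ with Euler number $\pm p$. Sliding $S$ along a loop parallel to $\partial_2$ changes the relative Euler class in $H^2(U,\partial U)\cong H_1(U)$ by $\pm p[\partial_2]$. Changing the boundary trivialization by $A_2^{\pm1}$ has the same effect. So the slide lifts to a bundle automorphism of $E$ which restricts to $\mathrm{id}\times A_2^{\pm1}$ on the boundary.
\end{proof}

\begin{proposition}\label{small}
For every $G$, only finitely many manifolds in $\M(G)$ admit an action such that $h$ has order at most $2$, the group $Q=G/\langle h\rangle$ is torsion-free, and $r(Q)=1$.
\end{proposition}

\begin{proof}
Let $X$ be such a manifold, with orbit space $Y$. Since $\langle h\rangle$ is the set of torsion elements of $G$, the group $Q$ is determined by $G$. By Lemma \ref{torsionfree}, $|Y|=Y'\#(\s^1\times\s^2)$, where $Y'$ lies in a finite list and contains no non-separating sphere. By Proposition \ref{free} we may assume that $Y$ has a singular circle. Then $Y$ is not good, so it contains a spindle or a teardrop $S$.

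\emph{Step 1: a neighborhood of $S$.} If $S$ is a spindle, let $\gamma_0,\gamma_1$ be the singular circles that meet it. If $S$ is a teardrop, let $\gamma_1$ be the singular circle that meets it, and let $\gamma_0$ be a nonsingular parallel copy. The multiplicities $m_0,m_1$ of these circles are different. Let $U$ be a regular neighborhood of $S\cup\gamma_0\cup\gamma_1$. Cutting along $S$ and capping off identifies $|Y|\setminus U$ with the exterior of a knot $\kappa\subset Y'$.

The preimage of $S$ is Seifert fibered with at most two exceptional fibers. So it is some $L(v_0,v_1)$ with the action of a circle $T_w$, the two cores lying over $\gamma_0$ and $\gamma_1$. Here $m_i=|\det(v_i,w)|$, and $p=|\det(v_0,v_1)|$ is nonzero because $m_0\neq m_1$.

The preimage of $U$ is obtained from $L(v_0,v_1)\times I$ by joining the two ends with $I\times(\text{solid torus})$ along each core. For an invariant metric, the orientation-preserving equivariant isometries of such a solid torus form the connected group $T$. So the attaching maps are unique up to equivariant isotopy. The manifold $E=E(v_0,v_1)$ has the same description, and we conclude that $X=X^\circ\cup E$, with the circle acting on $E$ as $T_w$.

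\emph{Step 2: the action on $X^\circ$ is free, and $p\leq2$.} Put $m=\gcd(m_0,m_1)$, the order of $\Z^2/\langle v_0,v_1,w\rangle$. Make $Y'$ an orbifold by giving $\kappa$ multiplicity $m$ and keeping the singular circles of $Y$ outside $U$. This orbifold is good, because $Y'$ has no non-separating sphere. So its local groups inject into its fundamental group, which is the quotient of $Q$ obtained by killing $t$. But all meridians are trivial in $Q$. Hence $m=1$, and $Y$ has no singular circles outside $U$.

Thus $w$ generates $\Z^2/\langle v_0,v_1\rangle$, and there is a basis $(\mu,w)$ of $\Z^2$ with $\langle v_0,v_1\rangle=\langle\mu,pw\rangle$. Filling $X^\circ$ so that $\mu$ bounds a disc gives a principal bundle $P$ over $Y'$ with $X=P(\kappa;v_0,v_1)$. The fiber has infinite order in $\pi_1P$. By \eqref{insert} it has order $p$ in $G$. So $p\leq2$.

\emph{Step 3: changing the action.} We may assume that $m_0$ is odd, since $m_0$ and $m_1$ are coprime. Choose coordinates with $v_0=(1,0)$ and $v_1=(1,p)$. Then $w$ is congruent modulo $2$ to one of the vectors $w'=(0,1)$ or $w'=(-1,1)$. So $Aw=w'$ for some $A\in SL_2(\Z)$ congruent to the identity modulo $2$. By Lemma \ref{extend}, regluing $E$ by $A$ does not change $X$. The new gluing is equivariant for the action of $T_{w'}$ on $E$. Since $(v_0,w')$ is a basis, we may now take $\mu=v_0$. We obtain $X\cong P(\kappa;v_0,v_1)$ for a new bundle $P=P(Y',e)$, with at most four possibilities for $(v_0,v_1,w')$.

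\emph{Step 4: bounding $e$.} Cut $E$ along the copy of $\s^2\times\s^1$ over the arc $\delta$ of Lemma \ref{extend}. One side is $\s^1\times L(v_0,v_1)$ with a tube around a principal orbit removed. Because $\mu=v_0$, the other side is $\kappa\times D^2\times\s^1$ with a tube around a fiber removed. Therefore
$$
P(\kappa;v_0,v_1)\cong P\fs(\s^1\times L(v_0,v_1))
$$
for \emph{every} knot $\kappa\subset Y'$ and every bundle $P$ over $Y'$.

Now reglue $E$ by the matrix which fixes $w'$ and takes $v_0$ to $v_0+2w'$. By Lemma \ref{extend} the manifold does not change, while $e$ changes by twice the Poincar\'e dual of $\pm\kappa$. As $\kappa$ is arbitrary, the diffeomorphism type of $X$ depends only on $Y'$, on $(v_0,v_1,w')$, and on $e\bmod 2H^2(Y')$. These data range over a finite set.
\end{proof}

\section{Theorems \ref{finite} and \ref{converse}}

\noindent{\bf Proof of Theorem \ref{finite}}

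\vspace{2mm}

Part (1) follows from (C) and Proposition \ref{free}.

For part (2), Lemma \ref{center} shows that $z(G)=\langle h\rangle$ for every action. Then $r(G/z(G))=1$ by Lemma \ref{torsionfree}, and Proposition \ref{small} applies.

For part (3), the injective actions are covered by (C). For any other action, $h$ is trivial because $G$ is torsion-free. So $r(G)=1$ by Lemma \ref{torsionfree} and the hypothesis, and Proposition \ref{small} applies again. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{converse}}

\vspace{2mm}

Let $H$ be a group which is not virtually cyclic, and suppose that some manifold in $\M(H)$ has a non-injective action. Choose a subgroup $H_0$ of finite index which contains $h$ and for which $H_0/\langle h\rangle$ is torsion-free. The action lifts to the corresponding cover. By Lemma \ref{torsionfree},
$$
H_0/\langle h\rangle=B*\Z
$$
for a $3$-manifold group $B$, and $B\neq1$ because $H$ is not virtually cyclic. As $B$ is residually finite, it has a nontrivial finite quotient. Passing to the kernel of the induced map on $H_0$, we may assume that $r(H_0/\langle h\rangle)\geq2$. The group $H_0/\langle h\rangle$ has trivial center. Hence $z(H)\cap H_0=\langle h\rangle$, and $z(H)$ is finite.

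Suppose that $z(G)$ is infinite, and let $G'\subset G$ have finite index. Then $z(G')$ is infinite and $G'$ is not virtually cyclic. By the first paragraph, every action on a manifold in $\M(G')$ is injective. So $\M(G')$ is finite by (C).

Suppose that $z(G)$ is finite. An action on a manifold in $\M(G)$ is then non-injective, and we apply the first paragraph with $H=G$. Put $G'=z(G)H_0$. Then $G'/z(G)\cong H_0/\langle h\rangle$ is torsion-free, has trivial center, and has $r\geq2$. In particular $z(G')=z(G)$. Also $\M(G')\neq\emptyset$, because the action lifts to the cover. By Lemma \ref{center}, $G'$ is the fundamental group of a principal bundle over a $3$-manifold $Y$ with $r(Y)\geq2$, whose fiber has order $|z(G)|\geq4$. By Theorem \ref{infinite}(2), $\M(G')$ is infinite. \qed

\end{document}
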